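\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\on}{\operatorname}
\newcommand{\conv}{\on{conv}}
\newcommand{\dist}{\on{dist}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\on{Im}}
\renewcommand{\Re}{\on{Re}}

\title[Chevalley theorems for arbitrary weights]{Chevalley theorems for arbitrary weights\\ and a sharp bound for isotropic functions}
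\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Chevalley's restriction theorem in ultradifferentiable classes without any condition on the weights. It holds for every orthogonal representation of a compact group and every subspace meeting all orbits for which the polynomial restriction theorem holds. The reason is an estimate at each single order: for $k\ge2$, invariant extension multiplies the norm of the $k$-th derivative by at most $k-1$, in any dimension. For the class of maps that we consider this constant is optimal for every $k$. For even $k$ it is already optimal for isotropic functions of symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric function $F:\R^n\to\R$ can be evaluated at the eigenvalues of a real symmetric $n\times n$ matrix. This produces a function $f:\on{Sym}(n)\to\R$ which is \emph{isotropic}, that is, constant on the conjugation orbits of $\on{SO}(n)$, and all isotropic functions arise in this way. Although the eigenvalues are not differentiable functions of the matrix, $f$ is of class $C^k$ whenever $F$ is. This is due to Ball \cite{Ball} for $k=0,1,2,\infty$ and to Sylvester \cite{Sylvester} in general; see also \v{S}ilhav\'y \cite{Silhavy}. More generally, let $\mathfrak g=\mathfrak k\oplus\fp$ be a Cartan decomposition and let $\fa\subseteq\fp$ be maximal abelian, with Weyl group $W$. Chevalley's theorem states that $W$-invariant polynomials on $\fa$ extend to $K$-invariant polynomials on $\fp$, and Dadok \cite{Dadok} proved the same for $C^\infty$-functions.

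The ultradifferentiable version was obtained by Rainer \cite{Rainer}. He showed that the restriction maps
\[
\cE^{[\fM]}(\fp)^K\to\cE^{[\fM]}(\fa)^W\quad\text{and}\quad\cS^{[\fM]}(\fp)^K\to\cS^{[\fM]}(\fa)^W
\]
between local classes and between Gelfand--Shilov classes are isomorphisms, provided that the weight matrix $\fM$ has moderate growth and that the local class contains the real analytic functions. His proof estimates the powers of the Laplacian of the extension and then recovers all derivatives by elliptic regularity. The theorem of iterates needed in the last step is available without moderate growth \cite{FS,Furdos}. But this route compares derivatives of different orders, and it still relies on stability under differentiation and on the inclusion of the analytic class.

We show that no hypothesis on the weights is needed. For isotropic functions, with the norm $|A|^2=\on{Tr}A^2$ on $\on{Sym}(n)$, the underlying estimate is
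\begin{equation}\label{intro}
\|d^kf(A)\|\le(k-1)\max_{x\in\conv\la(A)}\|d^kF(x)\|,\qquad k\ge2,
\end{equation}
where $\la(A)\subseteq\R^n$ is the set of all orderings of the eigenvalues of $A$. Only derivatives of order $k$ occur, and the constant does not depend on $n$. We prove \eqref{intro} for any compact group in place of $\on S_n$, and for any map $\la$ into its orbit space which pulls back invariant polynomials to polynomials of the same degree (Theorem \ref{main}). In this generality $k-1$ is the best constant for each $k\ge2$ (Theorem \ref{sharp}). For isotropic functions it is the best dimension-free constant if $k$ is even. For odd $k$ we determine that constant only up to $O(\log k)$ (Theorem \ref{isotropic}).

It follows that the restriction theorem holds for an \emph{arbitrary} family of positive sequences as soon as it holds for polynomials (Theorem \ref{Chevalley}). This covers classes that are not stable under differentiation, such as $M_k=e^{k^3}$, and classes of entire functions, such as $M_k=k!^s$ with $s<1$. It also covers polar representations and Luna--Richardson reductions, where the group acting on the subspace may have positive dimension. For $C^\infty$-functions the passage from polynomials is a consequence of Schwarz's theorem \cite{Schwarz}, cf.\ \cite{AL}, but that argument loses regularity in the classes considered here. We further treat Gelfand--Shilov classes for all weight matrices (Theorem \ref{GS}), and we find the exact condition under which the theorem holds on all invariant open sets (Theorem \ref{local}).

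The proof of the estimate is complex analytic. We lift a real line in the orbit space, form the polynomial hull of the lift, and apply Rossi's local maximum principle \cite{Rossi}. Each non-real point of the hull lies on a unique real line, and the function is evaluated along that line. This last idea was suggested by Hein\"avaara's tracial joint spectral measures \cite{Heinavaara} and by Stahl's proof of the BMV conjecture \cite{Stahl}, both of which concern trace functions $A\mapsto\on{Tr}\varphi(A)$. At order two the argument is related to the convexity theorems of Davis \cite{Davis} and of Bauschke, G\"uler, Lewis, and Sendov \cite{BGLS}. A different question at order three, the transfer of self-concordance, is the subject of \cite{PS}.

\subsection*{Notation}
The spaces $V$ and $E$ are Euclidean, of finite positive dimension. Functions on them are real valued, and $d_v$ is the derivative in the direction $v$. We put $\|d^kf(x)\|:=\sup_{|v|=1}|d_v^kf(x)|$. By a theorem of Banach \cite{Banach}, this equals the norm of $d^kf(x)$ as a multilinear form. We write $\HH$ for the open upper half-plane, $\D$ for the open unit disk, and
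\[
c_k:=\max\{1,k-1\}.
\]

\section{Ultradifferentiable functions}

\subsection{Denjoy--Carleman classes and general classes}

For a positive sequence $M=(M_k)$, an open set $U\subseteq E$, a compact set $S\subseteq U$, and $\rho>0$, let
\[
\|f\|^M_{S,\rho}:=\sup_{x\in S,\,k\in\N}\frac{\|d^kf(x)\|}{\rho^kM_k},\qquad f\in C^\infty(U).
\]
Let $\fM$ be any nonempty family of positive sequences. The \emph{Roumieu class} $\cE^{\{\fM\}}(U)$ consists of the $f$ such that for each $S$ this seminorm is finite for some $M\in\fM$ and some $\rho$. The \emph{Beurling class} $\cE^{(\fM)}(U)$ consists of the $f$ for which all these seminorms are finite. The symbol $\cE^{[\fM]}$ stands for either class. The spaces carry their usual locally convex topologies, and subspaces of invariant functions carry the induced ones. Using partial derivatives instead of $\|d^kf\|$, as in \cite{Rainer}, only changes $\rho$ by a dimensional factor.

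Families with one element give the Denjoy--Carleman classes $\cE^{[M]}$. The Braun--Meise--Taylor classes $\cE^{[\omega]}$ are also of the form $\cE^{[\fM]}$, by \cite{RS}.

A \emph{weight sequence} is a logarithmically convex sequence with $1=M_0\le M_1$ and $M_k^{1/k}\to\infty$. It satisfies
\begin{equation}\label{logconvex}
M_j\le M_k^{j/k},\qquad 0\le j\le k,\ k\ge1.
\end{equation}
A \emph{weight matrix} is a family of weight sequences that is totally ordered pointwise.

\subsection{Polynomial hulls}

The polynomial hull of a compact set $L\subseteq\C^n$ is the compact set
\[
\widehat L:=\{p\in\C^n:|Q(p)|\le\max_L|Q|\text{ for all holomorphic polynomials }Q\}.
\]
We use three classical facts; see \cite{Stout}.
\begin{itemize}
\item Compact subsets of $\R^n$ are equal to their hulls.
\item Functions holomorphic near $\widehat L$ are uniform limits of polynomials on $\widehat L$ (Oka--Weil).
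\item If $B$ is a closed ball disjoint from $L$ with center $p\in\widehat L$, then $|Q(p)|\le\max_{\widehat L\cap\partial B}|Q|$ for all entire functions $Q$ (Rossi \cite{Rossi}).
\end{itemize}
The last fact has the following well-known consequence.

\begin{lemma}\label{rossi}
Let $p\in\widehat L\setminus L$. If $\Psi$ is real valued and $C^2$ near $p$, and its Levi form at $p$ is positive definite, then $\Psi|_{\widehat L}$ has no local maximum at $p$.
\end{lemma}

\begin{proof}
By Taylor's formula there are $\ep>0$ and a holomorphic polynomial $Q$ with $Q(p)=0$ such that $\Psi(q)\ge\Psi(p)+\Re Q(q)+\ep|q-p|^2$ near $p$. At a local maximum we would have $|e^{Q(q)}|<1=|e^{Q(p)}|$ for all $q\in\widehat L\setminus\{p\}$ near $p$. This contradicts Rossi's theorem.
\end{proof}

\subsection{Gelfand--Shilov classes}

For a weight sequence $M$ and $\rho>0$ let $\cS^M_\rho(E)$ be the Banach space of all $f\in C^\infty(E)$ with
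\[
\|f\|^M_\rho:=\sup_{x\in E,\ k,\ell\in\N}\frac{|x|^k\|d^\ell f(x)\|}{\rho^{k+\ell}M_kM_\ell}<\infty.
\]
For a weight matrix $\fM$, the classes $\cS^{\{\fM\}}(E)$ and $\cS^{(\fM)}(E)$ are the inductive and the projective limit of these spaces over $M\in\fM$ and $\rho>0$. We need a form of the uncertainty principle.

\begin{lemma}\label{uncertainty}
If $\cS^M_\rho(E)\ne\{0\}$, then there is $A\ge1$ such that $\sqrt{k!}\le A(4e\rho)^kM_k$ for all $k$.
\end{lemma}

\begin{proof}
Take $f$ with $\|f\|^M_\rho\le1$ and $f(x_0)\neq0$, and a unit vector $v$ with $\langle x_0,v\rangle\ge0$. For $t>0$ the function $g(t):=f(x_0+tv)$ satisfies $|g(t)|\le t^{-k}\rho^kM_k$ and $|g^{(k)}(t)|\le\rho^kM_k$. Let $k\ge1$ and $r>0$, and interpolate $g$ at the nodes $r(1+j/k)$, $0\le j<k$. The absolute values at $0$ of the Lagrange basis polynomials add up to at most
\[
\sum_{j=0}^{k-1}\frac{(2k)^{k-1}}{j!\,(k-1-j)!}=\frac{(4k)^{k-1}}{(k-1)!}\le(4e)^k.
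\]
The remainder formula gives $|f(x_0)|\le\rho^kM_k\big((4e/r)^k+(2r)^k/k!\big)$. Now choose $r^k=\sqrt{k!}$.
\end{proof}

\section{Ultradifferentiable Chevalley theorems}

\subsection{The setting}\label{setting}

Let $G\subseteq\on O(E)$ be a compact group, and regard the points of $E/G$ as orbits in $E$. Given a map $\la:V\to E/G$ and a $G$-invariant open set $\Omega\subseteq E$, put $\wt\Omega:=\{X\in V:\la(X)\subseteq\Omega\}$. For a $G$-invariant function $f$ on $\Omega$ define $\wt f$ on $\wt\Omega$ by
\[
\wt f(X):=f(x),\qquad x\in\la(X).
\]
We call $\la$ a \emph{spectral map} if, for every homogeneous $p\in\R[E]^G$, the function $\wt p$ is a homogeneous polynomial of the same degree (possibly zero).

Let $\la$ be spectral, and let $|\la(X)|$ denote the common norm of the points of $\la(X)$. Then $|\la(X)|^2$ is a quadratic form in $X$. Since invariant polynomials separate orbits, the set $\{(X,x):x\in\la(X)\}$ is closed, and $\la(sX)=s\la(X)$ for all $s\in\R$. In particular $\wt\Omega$ is open, and $\bigcup_{X\in S}\la(X)$ is compact whenever $S$ is.

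The main examples arise as follows. Let $K\subseteq\on O(V)$ be compact, let $E\subseteq V$ be a subspace that meets every $K$-orbit, and let $G$ be the image in $\on O(E)$ of $\{g\in K:gE=E\}$. Consider the condition
\begin{equation}\tag{P}\label{P}
\text{the restriction map }\R[V]^K\to\R[E]^G\text{ is surjective.}
\end{equation}
Under \eqref{P}, the points of $KX\cap E$ cannot be separated by $\R[E]^G$. Hence $\la(X):=KX\cap E$ is a single $G$-orbit, $\la$ is spectral, $|\la(X)|=|X|$, and $\wt f$ is the $K$-invariant extension of $f$. Condition \eqref{P} holds
\begin{itemize}
\item for $V=\fp$ and $E=\fa$, with $G=W$, by Chevalley's theorem \cite{Helgason};
\item for a section $E$ of a polar representation \cite{DK,Terng};
\item for the fixed space $E=V^H$ of a principal isotropy group $H$ of an arbitrary representation, by the Luna--Richardson theorem \cite{LR}; see \cite[Section 1.3]{AL} for the real case.
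\end{itemize}

\subsection{Chevalley's theorem in $C^k$}

\begin{theorem}\label{main}
Let $\la:V\to E/G$ be a spectral map, let $\Omega\subseteq E$ be open, convex, and $G$-invariant, and let $k\in\N$. If $f\in C^k(\Omega)^G$, then $\wt f\in C^k(\wt\Omega)$ and
\begin{equation}\label{estimate}
|d_Y^k\wt f(X)|\le c_k\,|\la(Y)|^k\max_{a\in\conv\la(X)}\|d^kf(a)\|,\qquad X\in\wt\Omega,\ Y\in V.
\end{equation}
\end{theorem}

The proof requires two preparatory results. Put $E_\C:=E\otimes\C$. For $(z,w)\in\HH\times E_\C$ there are unique \emph{real} vectors $a,b\in E$ with
\begin{equation}\label{ab}
w=za+b,
\end{equation}
and $a=\Im w/\Im z$. We regard $a$ and $b$ as functions of $(z,w)$. The next lemma provides a substitute for a holomorphic lift of the line $t\mapsto\la(tX+Y)$ to the half-plane.

\begin{lemma}\label{hull}
Let $\la$ be spectral and $X,Y\in V$. There is a set $\Sigma\subseteq\HH\times E_\C$ with the following properties.
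\begin{enumerate}
\item For every $z\in\HH$ there is $w$ with $(z,w)\in\Sigma$.
\item Let $(z_n,w_n)\in\Sigma$. If $z_n\to t\in\R$, then $\dist(w_n,\la(tX+Y))\to0$. If $z_n\to\infty$, then $\dist(w_n/z_n,\la(X))\to0$.
\item Let $D\subseteq\HH$ be open and $\Sigma_D:=\Sigma\cap(D\times E_\C)$. Suppose that $\Psi\in C^2(D\times E_\C)$ has positive semidefinite Levi form at each point of $\Sigma_D$. Suppose also that $\limsup\Psi(z_n,w_n)\le0$ for every sequence in $\Sigma_D$ such that $z_n$ tends to a boundary point of $D$ in $\C\cup\{\infty\}$. Then $\Psi\le0$ on $\Sigma_D$.
\item On $\Sigma$ we have $a\in\conv\la(X)$ and $b\in\conv\la(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map
\[
\kappa(z,w)=(\zeta,\omega):=\Big(\frac{z-i}{z+i},\frac w{z+i}\Big)
\]
is a biholomorphism from $\HH\times E_\C$ onto $\D\times E_\C$. Consider the compact set
\[
L:=\{(e^{2i\theta},e^{i\theta}v):\theta\in[0,\pi],\ v\in\la(\cos\theta\,X-\sin\theta\,Y)\}.
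\]
The substitution $t=-\cot\theta$ shows that
\[
L=\{\kappa(t,v):t\in\R,\ v\in\la(tX+Y)\}\cup(\{1\}\times\la(X)).
\]
We have $\widehat L\subseteq\overline\D\times E_\C$, and we define $\Sigma:=\kappa^{-1}(\widehat L\cap(\D\times E_\C))$.

(1) If $p\in\R[E]^G$ is homogeneous, then on $L$
\[
p(\omega)=\wt p\Big(\frac{1+\zeta}2X+\frac{1-\zeta}{2i}Y\Big),
\]
where both polynomials are extended holomorphically. So every $G$-invariant polynomial in $(\zeta,\omega)$ agrees on $L$ with a polynomial in $\zeta$. Suppose that $\widehat L$ has no point over some $\zeta_0\in\D$. By the Oka--Weil theorem, $1/(\zeta-\zeta_0)$ is a uniform limit on $L$ of polynomials in $(\zeta,\omega)$. As $L$ is $G$-invariant, we may average these polynomials over $G$. Then $1/(\zeta-\zeta_0)$ is a uniform limit of polynomials in $\zeta$ on the unit circle, which is false.

(2) Let $(\zeta_0,\omega_0)\in\widehat L$ with $\zeta_0=e^{2i\theta}$. Testing with $Q(\omega)\big((1+\bar\zeta_0\zeta)/2\big)^n$ and letting $n\to\infty$, we see that $\omega_0$ lies in the hull of the fiber of $L$ over $\zeta_0$. This fiber is a compact subset of $e^{i\theta}E$, so it equals its hull. Thus $\widehat L$ and $L$ coincide over the unit circle, and (2) follows from the compactness of $\widehat L$.

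(3) We work in the coordinates $(\zeta,\omega)$. Put $\nu:=|\zeta|^2+|\omega|^2$ and $\Psi_\ep:=\Psi+\ep(\nu-\max_{\widehat L}\nu)$. If $\Psi$ is positive somewhere on $\Sigma_D$, then so is $\Psi_\ep$ for small $\ep>0$. Since $\Psi_\ep\le\Psi$ on $\Sigma_D$ and $\widehat L$ is compact, the boundary condition forces $\Psi_\ep$ to attain its maximum on $\Sigma_D$. But $\kappa(\Sigma_D)$ is relatively open in $\widehat L$ and disjoint from $L$, so this contradicts Lemma \ref{rossi}.

(4) Let $\xi\in E$ and $\mu:=\max_{x\in\la(X)}\langle\xi,x\rangle$. The function $\psi:=\langle\xi,\Im w\rangle-\mu\Im z$ is pluriharmonic. By (2), it tends to $0$ on $\Sigma$ when $z$ tends to a real point, and for each $\ep>0$ we have $\psi\le\ep|z|$ on $\Sigma$ when $|z|$ is large. On the half-disk $D=\{z\in\HH:|z|<R\}$ the harmonic function $\arg\frac{R+z}{R-z}$ is positive, and it equals $\pi/2>1$ on the circular arc. For large $R$ we therefore get from (3)
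\[
\psi\le\ep R\arg\frac{R+z}{R-z}\quad\text{on }\Sigma_D.
\]
Letting $R\to\infty$ gives $\psi\le2\ep\Im z$. So $\psi\le0$, that is, $\langle\xi,a\rangle\le\mu$. Since $\xi$ was arbitrary, $a\in\conv\la(X)$.

This argument used only (2) and (3). The biholomorphism $(z,w)\mapsto(-1/z,w/z)$ of $\HH\times E_\C$ takes $\Sigma$ to a set which satisfies (2) and (3) for the pair $(-Y,X)$ instead of $(X,Y)$. Since $w/z=(-1/z)(-b)+a$, we obtain $-b\in\conv\la(-Y)$.
\end{proof}

\begin{proposition}\label{jensen}
Let $\la$ be spectral and $X,Y\in V$. Let $t_0,\dots,t_m\in\R$ and $F_0,\dots,F_m\in C^2(E)^G$, and set
\[
u(a,b):=\sum_{j=0}^mF_j(t_ja+b).
\]
If $u(a,\cdot)$ is convex for each $a\in\conv\la(X)$, then
\[
\sum_{j=0}^m\wt F_j(t_jX+Y)\ge\min\{u(a,b):a\in\conv\la(X),\ b\in\conv\la(Y)\}.
\]
\end{proposition}

\begin{proof}
For $t\in\R$ let $\pi_t(z):=\Im z/|z-t|^2$, which is positive and harmonic on $\HH$. Let $F\in C^2(E)$, and let $a,b$ be given by \eqref{ab}. We claim that the Levi form of $\pi_t(z)F(ta+b)$ in the direction $(\dot z,\dot w)$ is
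\begin{equation}\label{levi}
\frac1{4\Im z}\,d^2F(ta+b)(\xi,\bar\xi),\qquad\xi:=\dot w-\dot za.
\end{equation}
To see this, put $h:=ta+b$ and pass to the holomorphic coordinates $z'=1/(t-z)$ and $w'=z'w$. Then $\Im z'=\pi_t(z)$ and $w'=z'h-a$. So our function is $\eta F(v/\eta)$, evaluated at $(\eta,v)=(\Im z',\Im w')$. The real Hessian of $\eta F(v/\eta)$ in the direction $(\dot\eta,\dot v)$ is $\eta^{-1}d^2F(h)(\dot v-\dot\eta h,\dot v-\dot\eta h)$. The Levi form is therefore
\[
\frac1{4\Im z'}\,d^2F(h)(\xi',\bar\xi'),\qquad\xi':=\dot w'-\dot z'h=z'\dot w+z'^2\dot z(w-h)=z'\xi.
\]
As $|z'|^2/\Im z'=1/\Im z$, this is \eqref{levi}.

Let $\Sigma$ be as in Lemma \ref{hull}. Put $\beta_j:=\wt F_j(t_jX+Y)$, fix $\ep>0$, and define
\[
\Psi(z,w):=\sum_{j=0}^m\pi_{t_j}(z)\big(F_j(t_ja+b)-\beta_j-\ep\big).
\]
The vector $\xi$ in \eqref{levi} does not depend on $t$. Hence the Levi form of $\Psi$ is $(4\Im z)^{-1}\partial_b^2u(a,b)(\xi,\bar\xi)$. It is nonnegative at the points of $\Sigma$, by Lemma \ref{hull}(4) and the convexity assumption.

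Take a sequence in $\Sigma$ along which $z\to t\in\R\cup\{\infty\}$. The vectors $a$ and $b$ stay bounded. If $t\ne t_j$, then the $j$-th term of $\Psi$ tends to $0$. If $t=t_j$, then $t_ja+b=w-(z-t_j)a$ approaches the orbit $\la(t_jX+Y)$, so the $j$-th term is eventually negative. By Lemma \ref{hull}(3), $\Psi\le0$ on $\Sigma$.

Finally choose $(in,w_n)\in\Sigma$ for $n=1,2,\dots$. Along a subsequence, the corresponding pairs $(a_n,b_n)$ converge to some $(a,b)\in\conv\la(X)\times\conv\la(Y)$. Since $n\pi_{t_j}(in)\to1$, the inequality $n\Psi(in,w_n)\le0$ yields $u(a,b)\le\sum_j(\beta_j+\ep)$. Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The estimate is trivial for $k=0$. Let $k\ge1$, and assume first that $f$ is an invariant polynomial of degree at most $d$. Let $A$ be the maximum in \eqref{estimate}. Choose $\gamma_1,\dots,\gamma_{d+1}\in\R$ such that $\sum_j\gamma_jq(j)=q^{(k)}(0)$ for all polynomials $q$ in one variable of degree at most $d$. Fix a sign, and for $1\le j\le d+1$ set $t_j:=1/j$ and $F_j(v):=\pm\gamma_jf(jv)$. Both $f$ and $\wt f$ are polynomials of degree at most $d$, so
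\[
\sum_{j\ge1}F_j(t_ja+b)=\pm d_b^kf(a),\qquad\sum_{j\ge1}\wt F_j(t_jX+Y)=\pm d_Y^k\wt f(X).
\]
If $k=1$, the first expression is linear in $b$, and Proposition \ref{jensen} gives $\pm d_Y\wt f(X)\ge-A|\la(Y)|$.

If $k\ge2$, we add the term $F_0(v):=(k-1)A|v|^k$ with $t_0:=0$. Then
\[
u(a,b)=(k-1)A|b|^k\pm d_b^kf(a).
\]
Let $a\in\conv\la(X)$. Clearly $u(a,b)\ge0$. The Hessian of $|b|^k$ is at least $k|b|^{k-2}$ times the identity, so for $\xi\in E$
\[
\partial_b^2u(a,b)(\xi,\xi)\ge k(k-1)\big(A|b|^{k-2}|\xi|^2-|d^kf(a)(b,\dots,b,\xi,\xi)|\big)\ge0.
\]
Proposition \ref{jensen} gives $(k-1)A|\la(Y)|^k\pm d_Y^k\wt f(X)\ge0$. This proves \eqref{estimate} for polynomials.

Now let $k\in\N$ and $f\in C^k(\Omega)^G$. Polynomials are dense in $C^k(\Omega)$, so by averaging there are $f_n\in\R[E]^G$ with $f_n\to f$ in $C^k(\Omega)$. For compact $S\subseteq\wt\Omega$, the convex hull of $\bigcup_{X\in S}\la(X)$ is a compact subset of $\Omega$. Applying \eqref{estimate} at the orders $0,\dots,k$ to $f_n-f_{n'}$, we find that $(\wt f_n)$ is a Cauchy sequence in $C^k(\wt\Omega)$. Its limit is $\wt f$, and \eqref{estimate} passes to the limit.
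\end{proof}

\subsection{Chevalley's theorem in local ultradifferentiable classes}

In this subsection and the next, $K\subseteq\on O(V)$ is compact, $E\subseteq V$ is a subspace meeting all orbits, and $G$ is as in Section \ref{setting}.

\begin{theorem}\label{Chevalley}
The following conditions are equivalent.
\begin{enumerate}
\item The polynomial restriction theorem \eqref{P} holds.
\item For every nonempty family $\fM$ of positive sequences and every convex $K$-invariant open set $U\subseteq V$, the restriction map
\begin{equation}\label{res}
\cE^{[\fM]}(U)^K\to\cE^{[\fM]}(U\cap E)^G
\end{equation}
is an isomorphism of locally convex spaces.
\item The map \eqref{res} is surjective for $U=V$ and some $\fM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). The restriction map is continuous, and it is injective because $E$ meets all orbits. For $f\in C^\infty(U\cap E)$ let $Tf$ be the $K$-invariant extension of the average of $f$ over $G$. By Theorem \ref{main}, $Tf\in C^\infty(U)$. Let $S\subseteq U$ be compact and $S':=\conv(KS\cap E)$. This is a compact $G$-invariant subset of $U\cap E$, so averaging does not increase $\max_{S'}\|d^kf\|$. Since $c_k\le2^k$, \eqref{estimate} gives
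\[
\|Tf\|^M_{S,2\rho}\le\|f\|^M_{S',\rho}
\]
for every positive sequence $M$ and every $\rho>0$. Thus $T:\cE^{[\fM]}(U\cap E)\to\cE^{[\fM]}(U)$ is continuous, and on invariant functions it inverts \eqref{res}. This proves (2), which trivially implies (3).

Assume (3), and let $p\in\R[E]^G$ be homogeneous of degree $d$. Polynomials belong to every class, so $p$ has a smooth $K$-invariant extension. The term of degree $d$ in its Taylor series at $0$ is a $K$-invariant polynomial that extends $p$.
\end{proof}

\begin{corollary}
For a Cartan decomposition, restriction is an isomorphism $\cE^{[M]}(\fp)^K\to\cE^{[M]}(\fa)^W$ for every positive sequence $M$, and an isomorphism $\cE^{[\omega]}(\fp)^K\to\cE^{[\omega]}(\fa)^W$ for every weight function $\omega$. The same is true for polar representations and for Luna--Richardson reductions.
\end{corollary}

To handle sets that are not convex we use the cutoff functions of Ehrenpreis; cf.\ \cite[Sections 1.4 and 8.4]{Hormander}.

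\begin{lemma}\label{cutoff}
Assume \eqref{P}. Let $\Omega\subseteq E$ be open and $G$-invariant, $k\ge1$, and $f\in C^k(\Omega)^G$. Then $\wt f\in C^k(\wt\Omega)$. If $S:=\{x\in E:\dist(x,\la(X))\le r\}$ is contained in $\Omega$, where $r>0$, then
\[
\|d^k\wt f(X)\|\le c_k\sum_{j=0}^k\binom kj\Big(\frac{C_0k}r\Big)^{k-j}\max_S\|d^jf\|,
\]
where $C_0$ depends only on $\dim E$.
\end{lemma}

\begin{proof}
Fix a smooth radial probability density supported in the unit ball, and rescale it to the ball of radius $r/(4k)$. Convolve $k$ copies of it with the indicator function of the $r/2$-neighborhood of $\la(X)$. The result $\chi$ is smooth, $G$-invariant, equal to $1$ near $\la(X)$, and supported in $S$. Placing each derivative on a different factor gives $\|d^j\chi\|\le(C_0k/r)^j$ for $j\le k$. Now apply Theorem \ref{main} to $\chi f\in C^k(E)^G$, whose extension agrees with $\wt f$ near $X$.
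\end{proof}

\begin{theorem}\label{local}
Let $\fM$ be a weight matrix. The map \eqref{res} is an isomorphism for all $K,V,E$ satisfying \eqref{P} and all $K$-invariant open sets $U\subseteq V$ if and only if
\begin{itemize}
\item in the Roumieu case, $k=O(M_k^{1/k})$ for some $M\in\fM$;
\item in the Beurling case, $k=o(M_k^{1/k})$ for all $M\in\fM$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S\subseteq U$ be compact. Choose $r>0$ such that the closed $r$-neighborhood $S'$ of $KS\cap E$ in $E$ lies in $U$. By Lemma \ref{cutoff} and \eqref{logconvex}, the operator $T$ from the proof of Theorem \ref{Chevalley} satisfies
\[
\max_S\|d^kTf\|\le c_k\big(C_0k/r+\rho M_k^{1/k}\big)^k\,\|f\|^M_{S',\rho},\qquad k\ge1.
\]
In the Beurling case the bracket is at most $2\rho M_k^{1/k}$ for large $k$. In the Roumieu case we may enlarge $M$ within $\fM$ so that $k=O(M_k^{1/k})$, and then the bracket is $O(M_k^{1/k})$. In both cases $T$ is continuous.

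Conversely, take $K=\on O(2)$, $V=\R^2$, $E=\R\times\{0\}$, and $U=V\setminus\{0\}$. The function $|x|$ on $U\cap E$ belongs to every class. Its extension is $|X|$, and
\[
\partial_2^{2j}|X|\,\big|_{X=(1,0)}=(2j)!\binom{1/2}j,\qquad\Big|\binom{1/2}j\Big|^{1/j}\to1.
\]
So $|X|\in\cE^{[\fM]}(U)$ implies the stated condition along even $k$. Since $M_k^{1/k}$ is increasing, it then holds along all $k$.
\end{proof}

\subsection{Chevalley's theorem in Gelfand--Shilov classes}

\begin{theorem}\label{GS}
Assume \eqref{P}. For every weight matrix $\fM$, restriction is an isomorphism $\cS^{[\fM]}(V)^K\to\cS^{[\fM]}(E)^G$ of locally convex spaces.
\end{theorem}

\begin{proof}
Averaging over $G$ is a contraction on $\cS^M_\rho(E)$. It therefore suffices to show that $f\mapsto\wt f$ is bounded from $\cS^M_\rho(E)^G$ to $\cS^M_{C\rho}(V)$, with $C$ depending only on $\dim E$. We may assume that $\cS^M_\rho(E)\ne\{0\}$; let $A$ be as in Lemma \ref{uncertainty}. Let $f$ be invariant with $\|f\|^M_\rho\le1$, let $X\in V$, and put $R:=|X|$. We estimate $R^k\|d^\ell\wt f(X)\|$. For $\ell=0$ it is at most $\rho^kM_k$, so let $\ell\ge1$.

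If $R^2\le\ell$, then $R^k\le\ell^{k/2}\le e^{\ell/2}\sqrt{k!}$. Theorem \ref{main} and Lemma \ref{uncertainty} give
\[
R^k\|d^\ell\wt f(X)\|\le A\,c_\ell\,e^{\ell/2}(4e\rho)^k\rho^\ell M_kM_\ell.
\]
If $R^2>\ell$, we use Lemma \ref{cutoff} with $r=R/2$. Then $|x|\ge R/2$ on $S$, whence $R^k\max_S\|d^jf\|\le(2\rho)^kM_k\rho^jM_j$. Moreover $\ell/r\le2\sqrt\ell$. By \eqref{logconvex},
\[
R^k\|d^\ell\wt f(X)\|\le c_\ell(2\rho)^kM_k\big(2C_0\sqrt\ell+\rho M_\ell^{1/\ell}\big)^\ell.
\]
By Lemma \ref{uncertainty}, $\sqrt\ell\le\sqrt e\,\ell!^{1/(2\ell)}\le4e^{3/2}A^{1/\ell}\rho M_\ell^{1/\ell}$. In both cases we arrive at a bound $A(C\rho)^{k+\ell}M_kM_\ell$.
\end{proof}

\subsection{Optimality of the constant}\label{optimality}

Fix $k\ge2$. For a spectral map $\la:V\to E/G$ and $Y\in V$ let
\[
\Gamma(\la,Y):=\sup\big\{d_Y^k\wt f(X):X\in V,\ f\in C^\infty(E)^G,\ \sup\nolimits_E\|d^kf\|\le1\big\}.
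\]
Theorem \ref{main} gives $0\le\Gamma(\la,Y)\le(k-1)|\la(Y)|^k$.

\begin{theorem}\label{sharp}
For every $k\ge2$ and $c<k-1$ there are a finite group $G$, a spectral map $\la:V\to E/G$, and $Y\in V$ with $\Gamma(\la,Y)>c\,|\la(Y)|^k$.
\end{theorem}

So the constant in \eqref{estimate} cannot be lowered, even if the maximum is replaced by the supremum over all of $E$. We build the examples in many small steps, each on its own length scale.

We shall use the following normalization. Subtracting from $f$ its Taylor polynomial of degree $k-1$ at $0$ changes neither $d^kf$ nor $d^k\wt f$. Hence in the definition of $\Gamma$ we may assume that the $(k-1)$-jet of $f$ at $0$ vanishes. For $s>0$ the function $f_s(x):=s^kf(x/s)$ then has the same properties, and
\begin{equation}\label{scaling}
d_Y^k\wt f_s(sX)=d_Y^k\wt f(X).
\end{equation}

\begin{lemma}\label{glue}
Let $G\subseteq\on O(E)$ be finite, $a\in E$, and $\ep>0$. There is a neighborhood $O$ of $a$ with the following property. Suppose that $f\in C^\infty(E)^G$ and $g\in C^\infty(E)^{G_a}$ have the same $(k-1)$-jet at $a$, and that $\|d^kf\|\le1$ and $\|d^kg\|\le1$ everywhere. Then there is $h\in C^\infty(E)^G$ with $h=g$ on $O$ and $\|d^kh\|\le1+\ep$ everywhere.
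\end{lemma}

\begin{proof}
Choose $r>0$ such that the closed balls of radius $r$ around the points of $Ga$ are disjoint. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $n\ge1$ put $\chi(x):=\chi_0(n^{-1}\log(|x-a|/r))$, with $\chi(a):=1$. For $1\le j\le k$ we have
\[
\|d^j\chi(x)\|\le Cn^{-1}|x-a|^{-j},\qquad\|d^{k-j}(g-f)(x)\|\le2|x-a|^j.
\]
Define $h:=f+\chi(g-f)$ on the ball around $a$, extend it to the other balls by invariance, and set $h:=f$ elsewhere. On the ball around $a$ we have $d^kh=(1-\chi)d^kf+\chi d^kg+O(1/n)$, uniformly in $f$ and $g$. Take $n$ large and $O:=\{|x-a|<re^{-n}\}$.
\end{proof}

Let $\la:V\to E/G$ be spectral, with $G$ finite. Let $B$ be a nonempty finite $G$-set, and let $(q_\beta)_{\beta\in B}$ be nonnegative quadratic forms on $E$ with $q_{g\beta}(gx)=q_\beta(x)$. The group $G':=\{\pm1\}^B\rtimes G$ acts orthogonally on $E':=E\oplus\R^B$. Define $\la':V\oplus\R\to E'/G'$ by
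\begin{equation}\label{step}
\la'(X,\tau):=G'\cdot\Big(x,\big(\sqrt{\tau^2+q_\beta(x)}\big)_{\beta\in B}\Big),\qquad x\in\la(X).
\end{equation}
A $G'$-invariant polynomial in $(x,y)\in E'$ is even in each $y_\beta$. Substituting $y_\beta^2=\tau^2+q_\beta(x)$ in it preserves homogeneity and gives a polynomial in $(x,\tau)$ that is $G$-invariant in $x$. Hence $\la'$ is spectral.

\begin{lemma}\label{gain}
Let $Y\in V$, $b\in\la(Y)$, and $b^*:=(\sqrt{q_\beta(b)})_{\beta\in B}$. If $P\in\R[E']^{G'}$ is homogeneous of degree $k$ and $|P(v)|\le|v|^k$ for all $v\in E'$, then
\[
\Gamma(\la',(Y,0))\ge\Gamma(\la,Y)+P(b,b^*)-P(b,0).
\]
\end{lemma}

\begin{proof}
Let $f$ and $X$ be admissible for $\Gamma(\la,Y)$, with $f$ normalized as above, and let $\ep>0$. Put $\mathbf 1:=(1,\dots,1)\in\R^B$ and $a:=(0,\mathbf 1)$, so that $G'_a=G$. The function
\[
g_s(x,y):=\frac{P(x,y)-P(x,y-\mathbf 1)}{k!}+f_s(x)
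\]
is $G$-invariant and has the same $(k-1)$-jet at $a$ as $P/k!$. Its first summand has degree less than $k$, so $\|d^kg_s\|\le1$. Lemma \ref{glue} yields $h_s\in C^\infty(E')^{G'}$ with $\|d^kh_s\|\le1+\ep$ and $h_s=g_s$ on a neighborhood of $a$ that does not depend on $s$. For $X'$ in a fixed neighborhood of $0\in V$ we thus have
\[
\wt h_s(X',1)=\frac{\wt P(X',1)-\wt R(X')}{k!}+\wt f_s(X'),\qquad R(x):=P\Big(x,\big(\sqrt{1+q_\beta(x)}-1\big)_\beta\Big).
\]
The function $R$ is smooth and $G$-invariant, and $R(x)-P(x,0)=O(|x|^{k+1})$. Theorem \ref{main}, applied to this difference, gives $d_Y^k\wt R(sX)=k!\,P(b,0)+O(s)$. Since $\wt P$ is homogeneous of degree $k$, we also have $d_{(Y,0)}^k\wt P=k!\,P(b,b^*)$. By \eqref{scaling},
\[
(1+\ep)\Gamma(\la',(Y,0))\ge d^k_{(Y,0)}\wt h_s(sX,1)=P(b,b^*)-P(b,0)+d_Y^k\wt f(X)+O(s).
\]
Let $s\to0$ and $\ep\to0$, and take the supremum over $f$ and $X$.
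\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $N\ge1$, define $\delta>0$ by $(1+\delta^2)^N=3$, and put $r_m:=(1+\delta^2)^{m/2}$. Start with $V_0=E_0=\R$, the trivial group $G_0$, $\la_0=\on{id}$, and $Y_0=1$. We construct $\la_m:V_m\to E_m/G_m$ and $Y_m\in V_m$ so that the orbit $B_m:=\la_m(Y_m)$ is a basis of $E_m$ consisting of vectors of norm $r_m$. Given these data, let $(\ell_\beta)_{\beta\in B_m}$ be the dual basis. Apply \eqref{step} with $B=B_m$ and $q_\beta=\delta^2r_m^2\ell_\beta^2$, and set $Y_{m+1}:=(Y_m,0)$. Then
\[
B_{m+1}=\{(b,\pm\delta r_me_b):b\in B_m\},
\]
where $(e_b)$ is the standard basis of $\R^{B_m}$. This is again a basis as required.

Let $m\ge N$ and $b\in B_m$. Identify the plane $\Pi\subseteq E_{m+1}$ spanned by $b$ and $e_b$ with $\C$, via $(sb/r_m,te_b)\mapsto z=s+it$. We construct, in three steps, a polynomial $P$ as in Lemma \ref{gain} that equals $-\Re z^k$ on $\Pi$.

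\emph{Step 1: a cubic on $E_m$.} We have $E_m=E_{m-N}\oplus\bigoplus_{j=m-N}^{m-1}\R^{B_j}$. Write $u$ for the first component of $x\in E_m$, and $x_\beta$ for the remaining coordinates. For $\beta\in B_j$ with $j\ge m-N$, let $\beta^-\in B_{m-N}$ be the orthogonal projection of $\beta$ to $E_{m-N}$. The cubic
\[
\Theta(x):=\frac{3\sqrt3}{2r_{m-N}}\sum_{j=m-N}^{m-1}\sum_{\beta\in B_j}\langle u,\beta^-\rangle x_\beta^2
\]
is $G_m$-invariant, and $|\Theta(x)|\le\frac{3\sqrt3}2|u|(|x|^2-|u|^2)\le|x|^3$. If $x\in B_m$, then $|u|=r_{m-N}=r_m/\sqrt3$, and $\beta^-=u$ whenever $x_\beta\ne0$. Hence $\Theta=r_m^3$ on $B_m$.

\emph{Step 2: a cubic on $E_{m+1}$.} Put
\[
\Phi(x,y):=\Theta(x)-\frac3{r_m}\sum_{\beta\in B_m}\langle x,\beta\rangle y_\beta^2.
\]
It is $G_{m+1}$-invariant and equals $\Re z^3$ on $\Pi$. We claim that $|\Phi(v)|\le|v|^3$. As $\Phi$ is odd and homogeneous, it suffices to prove $\Phi(x,y)\le R^3$ when $|x|=1$ and $R^2=1+|y|^2$. With $s:=\max_{\beta\in B_m}\langle-x,\beta/r_m\rangle$ we have $\Phi(x,y)\le\Theta(x)+3s(R^2-1)$. So we need
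\[
\Theta(x)\le R^3-3s(R^2-1)\quad\text{for }R\ge1.
\]
If $s\le1/2$, the right-hand side increases with $R$ and is at least $1$. Otherwise $s=\cos\alpha$ with $0\le\alpha<\pi/3$, and the minimum of the right-hand side is $3s-4s^3=-\cos3\alpha$. A lemma of M.~Riesz \cite[Section 5.1]{BE} says that a real trigonometric polynomial $\varphi$ of degree at most $3$ with $|\varphi|\le1=\varphi(0)$ satisfies $\varphi(\alpha)\ge\cos3\alpha$ for $|\alpha|\le\pi/3$. Apply it to $\Theta$ on a great circle through $-x$ and a maximizing $\beta/r_m$. This gives $\Theta(-x)\ge\cos3\alpha$, and the claim follows.

\emph{Step 3: degree $k$.} Define a bilinear product on $E_{m+1}$ by $\langle v\circ v',v''\rangle:=\frac16d^3\Phi(v,v',v'')$. By Step 2, $|v\circ v'|\le|v||v'|$. For $z,z'\in\Pi$, the projection of $z\circ z'$ to $\Pi$ is $\overline{zz'}$. This already has norm $|z||z'|$, so $z\circ z'=\overline{zz'}$. The isometry $J(x,y):=(x,-y)$ commutes with $G_{m+1}$ and is complex conjugation on $\Pi$. Hence $v*v':=J(v\circ v')$ is equivariant, satisfies $|v*v'|\le|v||v'|$, and is complex multiplication on $\Pi$. With $v^{*1}:=v$ and $v^{*(j+1)}:=v*v^{*j}$, the polynomial
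\[
P(v):=-\langle v^{*(k-1)},Jv\rangle
\]
has the required properties.

The point $(b,b^*)$ corresponds to $z=r_m(1+i\delta)$. So Lemma \ref{gain} shows that $\Gamma_m:=\Gamma(\la_m,Y_m)$ satisfies
\begin{equation}\label{recursion}
\Gamma_{m+1}\ge\Gamma_m+r_m^k\big(1-\Re(1+i\delta)^k\big)
\end{equation}
for $m\ge N$. Summing the geometric series, we obtain
\begin{equation}\label{limit}
\liminf_{m\to\infty}\frac{\Gamma_m}{r_m^k}\ge\frac{1-\Re(1+i\delta)^k}{(1+\delta^2)^{k/2}-1}.
\end{equation}
As $N\to\infty$ we have $\delta\to0$, and the right-hand side tends to $\binom k2\big/\frac k2=k-1$.
\end{proof}

\section{Isotropic functions}

Let $K=\on{SO}(n)$ act on $V=\on{Sym}(n)$ by conjugation, and let $E\cong\R^n$ be the space of diagonal matrices. Then $G=\on S_n$, and \eqref{P} holds because the elementary symmetric functions of the eigenvalues are, up to sign, the coefficients of the characteristic polynomial. Let $\gamma_k$ be the least constant such that
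\[
\sup_{\on{Sym}(n)}\|d^k\wt F\|\le\gamma_k\sup_{\R^n}\|d^kF\|
\]
for all $n$ and all symmetric $F\in C^\infty(\R^n)$.

\begin{theorem}\label{isotropic}
Let $F:\R^n\to\R$ be symmetric, and let $f=\wt F$ be the associated isotropic function.
\begin{enumerate}
\item For every nonempty family $\fM$ of positive sequences, $f$ is of class $\cE^{[\fM]}$ precisely when $F$ is. For every weight matrix $\fM$ the same holds for $\cS^{[\fM]}$.
\item If $F$ is of class $C^k$ and $k\ge2$, then \eqref{intro} holds.
\item For even $k\ge2$ we have $\gamma_k=k-1$. For odd $k\ge3$,
\[
k-1\ge\gamma_k\ge(k-2)(1-1/k)\,k^{-1/(k-1)}=k-O(\log k).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) and the upper bounds in (3) are special cases of Theorems \ref{main}, \ref{Chevalley}, and \ref{GS}.

For the lower bounds let $\delta>0$ and $r_m:=(1+\delta^2)^{m/2}$. Start from $\la_0$ and $Y_0$ as in the proof of Theorem \ref{sharp}, but now apply \eqref{step} at every stage with a one-point set $B$ and $q(x)=\delta^2|x|^2$. Then $V_m=E_m=\R^{1+m}$ and $Y_m=(1,0,\dots,0)$. The group $G_m=\{\pm1\}^m$ changes the signs of $x_1,\dots,x_m$ and fixes $x_0$, and $|\la_m(Y_m)|=r_m$. Put $\Gamma_m:=\Gamma(\la_m,Y_m)$.

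If $k$ is even, then $P(x,y):=-\Re(|x|+iy)^k$ is a polynomial to which Lemma \ref{gain} applies. This gives \eqref{recursion}, and hence \eqref{limit}, whose right-hand side tends to $k-1$ as $\delta\to0$.

If $k$ is odd, we use $P(x,y):=-x_0\Re(|x|+iy)^{k-1}$. Since $x_0=1$ on $\la_m(Y_m)$, Lemma \ref{gain} gives \eqref{recursion} with $k-1$ in place of $k$, for all $m\ge0$. Thus
\[
\Gamma_m\ge\big(r_m^{k-1}-1\big)\frac{1-\Re(1+i\delta)^{k-1}}{(1+\delta^2)^{(k-1)/2}-1}.
\]
Choose $\delta=\delta(m)$ so that $r_m^{k-1}=k$, and let $m\to\infty$. The resulting lower bound for $\Gamma_m/r_m^k$ tends to $(k-1)(k-2)k^{-k/(k-1)}$, which is the value in (3).

It remains to prove that $\gamma_k\ge\Gamma_m/r_m^k$. Let $g$ and $X=(X_0,\dots,X_m)$ be admissible for $\Gamma_m$, with $g$ normalized as in Section \ref{optimality}. By \eqref{step}, $\la_m(X+tY_m)$ is the orbit of a point with first coordinate $X_0+t$, whose other coordinates are square roots of nonnegative quadratic polynomials in $t$. So it is the orbit of
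\[
(X_0+t,\ |u_1+tv_1|,\ \dots,\ |u_m+tv_m|)
\]
for suitable $u_j,v_j\in\R^2$, and $1+\sum_j|v_j|^2=r_m^2$. For $u=(u',u'')\in\R^2$ let
\[
\sigma(u):=\frac1{\sqrt2}\begin{pmatrix}u'&u''\\u''&-u'\end{pmatrix},
\]
which has norm $|u|$ and eigenvalues $\pm|u|/\sqrt2$. With $n=2m+1$, consider the block diagonal matrices
\begin{align*}
A_s&:=\on{diag}\big(sX_0,\ I_2+s\sigma(u_1),\ 2I_2+s\sigma(u_2),\ \dots,\ mI_2+s\sigma(u_m)\big),\\
H&:=\on{diag}\big(1,\sigma(v_1),\dots,\sigma(v_m)\big),
\end{align*}
so that $|H|=r_m$. Let $a:=(0,1,1,2,2,\dots,m,m)\in\R^n$, and define $\Lambda:\R^n\to E_m$ by
\[
\Lambda(\xi_0,\dots,\xi_{2m}):=\Big(\xi_0,\frac{\xi_1-\xi_2}{\sqrt2},\dots,\frac{\xi_{2m-1}-\xi_{2m}}{\sqrt2}\Big).
\]
This linear map has norm $1$ and vanishes at $a$, and $g_s\circ\Lambda$ is invariant under the stabilizer of $a$ in $\on S_n$. Apply Lemma \ref{glue} to the functions $0$ and $g_s\circ\Lambda$. We obtain a symmetric $F_s\in C^\infty(\R^n)$ with $\|d^kF_s\|\le1+\ep$ that equals $g_s\circ\Lambda$ on a neighborhood of $a$ independent of $s$. For small $s$ and $t$ we then have $\wt F_s(A_s+tH)=\wt g_s(sX+tY_m)$. By \eqref{scaling},
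\[
d_{Y_m}^k\wt g(X)=d_H^k\wt F_s(A_s)\le(1+\ep)\gamma_kr_m^k.
\]
Letting $\ep\to0$ and taking the supremum over $g$ and $X$ completes the proof.
\end{proof}

\begin{remark}
Let $h$ be a homogeneous polynomial of degree $n$ on $V$ that is hyperbolic with respect to a vector $e$, and let $\la(X)\in\R^n/\on S_n$ be the roots of $t\mapsto h(X-te)$. Then $\la$ is a spectral map. So by Theorem \ref{main}, a symmetric function of class $C^k$ or $\cE^{[\fM]}$ on $\R^n$ remains in that class when it is composed with the roots of any hyperbolic polynomial, and the bound \eqref{estimate} holds.
\end{remark}

\end{document}
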